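\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}

\newcommand{\bk}{\mathbf{k}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\bF}{\mathbf{F}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\rT}{\mathrm{T}}
\newcommand{\SL}{\mathbf{SL}}
\newcommand{\GL}{\mathbf{GL}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\ext}{{\textstyle\bigwedge}}
\renewcommand{\phi}{\varphi}
\DeclareMathOperator{\grade}{grade}
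\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\Pf}{Pf}

\begin{document}

\title{Noetherian generic rings for finite free resolutions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{13D02, 13C40, 14M15}

\begin{abstract}
We determine the nondegenerate formats of finite free resolutions that have a Noetherian generic ring. In length three they are the Dynkin formats, and we build the ring over $\bZ$ from a homogeneous space $G/P$. In length four they are the formats whose differentials have ranks $(1,2,3,b)$. In particular, the format of the Koszul complex on four elements has no Noetherian generic ring.
\end{abstract}

\maketitle

\section{Introduction}

The Hilbert--Burch theorem describes all resolutions of a certain size as specializations of a single one. Hochster \cite{Ho75} proposed to look for such a description for resolutions of any size. Consider complexes of free modules
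\[
\bF\colon\quad 0\to F_n\xrightarrow{d_n}F_{n-1}\to\cdots\to F_1\xrightarrow{d_1}F_0,
\]
where $F_i$ has rank $f_i=r_i+r_{i+1}$, with $r_0\ge0$, $r_1,\dots,r_n\ge1$ and $r_{n+1}=0$. The sequence $(f_0,\dots,f_n)$ is the \emph{format} and $(r_1,\dots,r_n)$ are its \emph{ranks}. An acyclic complex $\bF$ over a ring $R$ is \emph{generic}, and $R$ is a \emph{generic ring}, if every acyclic complex of the same format over a ring $S$ equals $\bF\otimes_RS$ for some homomorphism $R\to S$. Hochster's problem is whether a Noetherian generic ring exists. We consider the \emph{nondegenerate} formats, those with $r_i\ge i$ for $i<n$. By the syzygy theorem \cite{EG81} and its converse \cite{Br76}, these are the formats of minimal resolutions.

In length at most two there is a finitely generated generic ring \cite{Ho75,Hu81,PW90}. Bruns \cite{Br84} showed that generic rings always exist if one allows infinitely many generators. In length three and characteristic zero, Weyman \cite{We89,We18} constructed a particular generic ring $\hat R_{\rm gen}$ from the Kac--Moody algebra of the graph $\rT_{p,q,r}$, where $(p,q,r)=(r_1+1,r_2-1,r_3+1)$:
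\[
\begin{array}{*{13}{c}}
x_{p-1}&-&\cdots&-&x_1&-&u&-&y_1&-&\cdots&-&y_{q-1}\\
&&&&&&|\\
&&&&&&z_1&-&z_2&-&\cdots&-&z_{r-1}
\end{array}
\]
His ring is Noetherian exactly when the graph is a Dynkin diagram. Generic rings are not unique, so this does not settle the problem for the other graphs. Sam and Weyman \cite{SW21} connected the Dynkin formats with Schubert varieties of codimension three, and Guerrieri, Ni and Weyman \cite{GNW1,GNW2} used this connection to classify the perfect ideals of Dynkin format and the licci ideals of grade three.

Here we solve Hochster's problem for nondegenerate formats.

\begin{theorem}\label{main}
Work with algebras over $\bk$, where $\bk$ is $\bZ$ or a field. Consider a nondegenerate format of length $n$, and if $n\ge5$ assume that $2\ne0$ in $\bk$. A Noetherian generic ring exists if and only if one of the following holds:
\begin{enumerate}[\rm(a)]
\item $n\le2$;
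\item $n=3$ and $\rT_{r_1+1,\,r_2-1,\,r_3+1}$ is a Dynkin diagram;
\item $n=4$ and $(r_1,r_2,r_3)=(1,2,3)$;
\item $\bk$ is a field and the ranks are $(1,2,3,4,1)$.
\end{enumerate}
In these cases the ring can be chosen finitely generated, and in {\rm(c)} and {\rm(d)} it can be chosen to be a polynomial ring. In all other cases, no resolution over a Noetherian ring specializes to every resolution of the format over a finitely generated $\bk$-algebra.
\end{theorem}

Lengths three and four are the heart of the theorem. The existence statement in (b) is Weyman's theorem in characteristic zero. We prove it over $\bZ$ in \S\ref{s:dynkin}, where the required depth comes from the codimension of the Schubert variety studied in \cite{SW21}.

Most of the negative statements come from a criterion proved in \S\ref{s:moves}. We find reversible operations on resolutions, and show that a Noetherian generic ring forces the Weyl group generated by them to have a finite orbit. This is modeled on generic linkage \cite{HU87} and on the discovery in \cite{GNW2,GNW3} that linkage is governed by the Weyl group of a $T$-shaped graph. The infinite families of licci ideals found there are the prototypes of our examples. The hardest case is the format $(1,4,6,4,1)$, where two new operations generate the Weyl group of an infinite diagram that is not simply laced.

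\section{General setup}

Rings are commutative $\bk$-algebras and need not be Noetherian. Free modules come with bases, which we use to identify $\ext^jR^m$ with $(\ext^{m-j}R^m)^*$. A format is \emph{bad} if the last sentence of Theorem~\ref{main} holds for it. The value of $r_0$ is arbitrary throughout.

The grade of $I=(h_1,\dots,h_m)$ is the least $i$ for which the Koszul cohomology $H^i(h;R)$ is nonzero; the unit ideal has infinite grade. This is the true grade of \cite{No76}, and $\depth R_\fp$ is understood in the same sense. We use three standard facts, for which see \cite[Chapters 5, 6]{No76}.
\begin{itemize}
\item $\grade I$ is the minimum of $\depth R_\fp$ over the primes $\fp\supseteq I$.
\item For $g\ge2$ and $U=\Spec R\setminus V(I)$, we have $\grade I\ge g$ if and only if $H^0(U,\cO)=R$ and $H^i(U,\cO)=0$ for $0<i<g-1$. We then say that the complement of $U$ has grade at least $g$.
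\item A complex $\bF$ is acyclic if and only if $\grade I(d_i)\ge i$ for all $i$, where $I(d_i)=I_{r_i}(d_i)$ is the ideal of minors of size $r_i$.
\end{itemize}

\begin{lemma}\label{fibre}
Let $B$ be a smooth $R$-algebra and $J\subseteq B$ a finitely generated ideal. Suppose that for every prime $\fp$ of $R$, the codimension of $V(J)$ in the fiber over $\fp$ is at least $g-\depth R_\fp$. Then $\grade J\ge g$.
\end{lemma}

\begin{proof}
Let $\mathfrak q\supseteq J$ be a prime over $\fp$. Lift a regular system of parameters of the fiber at $\mathfrak q$. The lift is a regular sequence in $B_{\mathfrak q}$ whose quotient is flat over $R_\fp$ \cite[11.3.8]{EGA}. Hence $\depth B_{\mathfrak q}\ge g$.
\end{proof}

A \emph{tail} is a complex $F_n\to\cdots\to F_i$, with $i\ge1$, such that $\grade I(d_j)\ge j$ for $j>i$. The open set where it is split exact is its \emph{split locus}; the complement has grade at least $i+1$. On the split locus, the determinant of $\im d_{i+1}$ has a canonical generator. It extends to an element $a_{i+1}\in\ext^{r_{i+1}}F_i$, the multiplier of Buchsbaum and Eisenbud \cite{BE74}, which commutes with base change between tails.

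A \emph{syzygy} of the tail is an element of $F_i^*$ that vanishes on $\im d_{i+1}$. It is \emph{standard} if it equals $a_{i+1}\wedge\xi$ with $\xi\in\ext^{r_i-1}F_i$. On the split locus the syzygies form a bundle of rank $r_i$, generated by the standard ones. To \emph{perturb} a syzygy is to add $a_{i+1}\wedge\xi$ to it, where the coordinates of $\xi$ are new variables. By Lemma~\ref{fibre}, if the rows of a matrix are $m$ independently perturbed syzygies, then
\begin{equation}\label{perturb}
\text{its minors of size $\min(m,r_i)$ have grade at least } \min(i+1,\,|m-r_i|+1).
\end{equation}
So any $f_{i-1}$ syzygies, after perturbation, can serve as the rows of $d_i$. In particular, every tail extends to a resolution over a polynomial extension. Starting from a generic matrix $d_n$ and perturbing zero syzygies at each step, we obtain the \emph{standard resolution} of the format. It is defined over a polynomial ring, and it specializes to every resolution in which the rows of $d_1,\dots,d_{n-1}$ are standard syzygies.

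\begin{lemma}\label{lift}
For a tail ending in $F_2$, the module $C=\coker d_3$ equals the module of sections of $C$ over the split locus.
\end{lemma}

\begin{proof}
After adjoining variables, extend the tail to a resolution. Then $C=\ker d_1$, and the complement of the split locus has grade at least $2$.
\end{proof}

\begin{lemma}\label{mono}
If a format is bad, so is every format with the same $r_0$ and componentwise larger ranks. Here shorter sequences of ranks are padded with zeros.
\end{lemma}

\begin{proof}
It suffices to increase one $r_i$ by $1$. Let $\bF$ be a resolution of the larger format over a Noetherian ring, and invert the upper left entry of $d_i$. Clearing its row and column gives $\bF\cong(R\to R)\oplus\bF'$. A homomorphism that takes $\bF$ to $(S\xrightarrow{1}S)\oplus\bG$ takes $\bF'$ to $\bG$.
\end{proof}

\section{Length three: Dynkin formats}\label{s:dynkin}

\begin{theorem}\label{dynkin}
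If $\rT_{p,q,r}$ is a Dynkin diagram, then the format has a finitely generated generic ring over $\bk$.
\end{theorem}

Let $G$ be the split simply connected group of type $\rT_{p,q,r}$ over $\bZ$, and let $B$ be its Borel subgroup. Let $P=P_{x_1}$ and $P_{z_1}$ be the standard maximal parabolic subgroups of the indicated vertices. Write $P=L\ltimes P_u$, and let $N$ be the unipotent radical of the parabolic subgroup $P^-_{z_1}$ opposite to $P_{z_1}$. The chains
\[
x_{p-1},\dots,x_1,u,y_1,\dots,y_{q-1}\qquad\text{and}\qquad z_{r-1},\dots,z_1,u,y_1,\dots,y_{q-1}
\]
give subgroups $\SL_{f_1}$ and $\SL_{f_2}$. They share their lower right block $\SL_{r_2}$, and their upper left blocks are $\SL_{r_1}$ and $\SL_{r_3}$. Let $\mathrm{Mat}$ be the space of $r_1\times f_0$ matrices, and put
\[
H=\SL_{r_1}\ltimes P_u,\qquad Z=G\times^H\mathrm{Mat},\qquad R=H^0(Z,\cO).
\]
The scheme $Z$ is smooth and affine over $G/P$. Let $Z^\circ$ be the preimage of the open $P_{z_1}^-$-orbit in $G/P$. The complement of that orbit is the opposite Schubert variety of $s_{z_1}s_us_{x_1}$, so $Z\setminus Z^\circ$ has codimension three in every fiber over $\bZ$.

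Let $X$ be the scheme of complexes of our format for which $I(d_2)$ and $I(d_3)$ are unit ideals. Let $\Delta$ be the matrix coefficient of $G$ that pairs the highest weight vector of weight $\omega_{z_1}$ with its dual vector. It is invariant under $H$ on the right, so $\Delta\in R$.

\begin{lemma}\label{torsor}
There is an $N$-torsor $Z^\circ\to X$ under which the leading maximal minor of $d_3$ pulls back to $\Delta$. It is trivial over each open set where a given maximal minor of $d_3$ is invertible.
\end{lemma}

\begin{proof}
Put $Q=N\rtimes(\SL_{f_1}\times\SL_{r_3})$. The group $Q\times\SL_{f_2}$, with the second factor acting on the right, is transitive on the part of $G/H$ over the open orbit. For $n\in N$, $a\in\SL_{f_1}$, $c\in\SL_{r_3}$, $s\in\SL_{f_2}$ and $m\in\mathrm{Mat}$, send $[nacs,m]$ to the complex with transposed differentials
\[
d_3^{\,t}=c\begin{pmatrix}I_{r_3}&0\end{pmatrix}s,\qquad
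d_2^{\,t}=s^{-1}\begin{pmatrix}0&0\\0&I_{r_2}\end{pmatrix}a^{-1},\qquad
d_1^{\,t}=a\begin{pmatrix}I_{r_1}\\0\end{pmatrix}m.
\]
The stabilizer of the base point of $G/H$ is $Q\cap\SL_{f_2}H$. Comparing root subgroups, it consists of the elements $nac$ such that $n$ lies in the lower left block of $\SL_{f_2}$, and $a$ is block upper triangular with diagonal blocks in $\SL_{r_1}$ and $\SL_{r_2}$. Thus it maps isomorphically onto the stabilizer of the displayed pair of constant matrices in $\SL_{f_1}\times\SL_{r_3}\times\SL_{f_2}$. The orbit of this pair consists of all split pairs $(d_3^{\,t},d_2^{\,t})$, and $m$ parametrizes the possible $d_1$. So the map is well defined and is an $N$-torsor.

The value $\Delta(nacs)$ is the leading minor of size $r_3$ of $s$, hence of $d_3^{\,t}$. The locus $\Delta\ne0$ in $G$ is $N\times P_{z_1}$, and $H\subseteq P_{z_1}$. This trivializes the torsor for the leading minor. The other minors are its translates under $\SL_{f_2}$.
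\end{proof}

Since $H^0(Z^\circ,\cO)=R$, the lemma gives a complex $\bF$ over $R$.

\begin{lemma}\label{filt}
The ring $R$ is finitely generated and flat over $\bZ$, and its formation commutes with base change to a field. Over a field, $\Delta$ is a nonzerodivisor on $H^1(Z,\cO)$.
\end{lemma}

\begin{proof}
The direct image $\cA$ of $\cO_Z$ on $G/P$ is associated with the $L$-algebra of functions on $L\times^{\SL_{r_1}}\mathrm{Mat}$. For the derived group $\SL_{f_2}\times\SL_{r_1}$ of $L$, this algebra is $\bZ[t^{\pm1}]\otimes\bZ[\SL_{f_2}]\otimes\bZ[\mathrm{Mat}]$. It has a good filtration by standard bitableaux \cite{DEP80}. Its highest weight vectors form a ring $M=\bigoplus M_\lambda$ that is generated by $t^{\pm1}$ and finitely many minors, is free over $\bZ$, and is a domain over every field. Filter by the height of $L$-dominant weights, as in \cite{Gr92}. The associated graded algebra is
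\[
\operatorname{gr}\cA=\bigoplus_\lambda\cE_\lambda\otimes M_\lambda,
\]
where $\lambda$ is $L$-dominant and $\cE_\lambda$ is the direct image of the line bundle $\cL_\lambda$ on $G/B$. We have $H^i(G/P,\cE_\lambda)=H^i(G/B,\cL_\lambda)$. If $\lambda$ is dominant for $G$, this vanishes for $i>0$ by Kempf's theorem \cite[II.4]{Ja03}. Otherwise it vanishes for $i=0$.

Subtracting a simple root of $L$ does not decrease $\langle\lambda,\alpha_{x_1}^\vee\rangle$. Therefore truncation \cite[II.A]{Ja03} gives a subalgebra $\cA_+$ whose graded pieces are those with $\lambda$ dominant for $G$, and $\cA/\cA_+$ has the remaining pieces. So $R=H^0(\cA_+)$ and
\[
\operatorname{gr}R=\bigoplus_{\lambda\text{ dominant}}H^0(\cL_\lambda)\otimes M_\lambda .
\]
This proves flatness and base change. The ring $\bigoplus_{\lambda\text{ dominant}}M_\lambda$ is finitely generated by Gordan's lemma. The products $H^0(\cL_\lambda)\otimes H^0(\cL_\mu)\to H^0(\cL_{\lambda+\mu})$ are surjective over every field \cite[II.14.20]{Ja03}, hence over $\bZ$. Thus $\operatorname{gr}R$ and $R$ are finitely generated.

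Now work over a field. The group $H^1(\cA)$ embeds in $H^1(\cA/\cA_+)$. The graded pieces of $\cA/\cA_+$ have no sections, so $H^1$ is left exact on the filtration. It therefore suffices to show that the symbol of $\Delta$ acts injectively on $H^1(\cL_\lambda)\otimes M_\lambda$ whenever $\langle\lambda,\alpha_{x_1}^\vee\rangle<0$. This symbol is $\Delta_0\otimes m$, where $0\ne m\in M$ and $\Delta_0$ is a section of $\cL_{\omega_{z_1}}$. The zero scheme $D$ of $\Delta_0$ is pulled back from $G/P_{z_1}$. So $D$ is a $\mathbf P^1$-bundle in the direction of $\alpha_{x_1}$, and $\cL_{\lambda+\omega_{z_1}}$ has negative degree on its fibers. Hence $H^0(D,\cL_{\lambda+\omega_{z_1}})=0$, and $\Delta_0$ is injective on $H^1(\cL_\lambda)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{dynkin}]
By flatness, it is enough to check that $\bF$ is acyclic over each field. There $R$ is a domain and $I(d_1)\ne0$. The map $j\colon Z^\circ\to\Spec R$ satisfies $j_*\cO=\cO$, and its image misses $V(I(d_2))$ and $V(I(d_3))$. So both ideals have grade at least $2$. For $U=\Spec R\setminus V(I(d_3))$, the Leray sequence gives
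\[
H^1(U,\cO)\hookrightarrow H^1(Z^\circ,\cO)=H^1(Z,\cO),
\]
where the equality holds because $Z\setminus Z^\circ$ has codimension three. Every element on the left is killed by a power of $\Delta\in I(d_3)$. By Lemma~\ref{filt} the left side is zero, so $\grade I(d_3)\ge3$.

Let $\bG$ be a resolution over $S$. Let $U_3\subseteq\Spec S$ be the locus where $d_3$ is split, and $U_2\subseteq U_3$ the locus where $d_2$ is split as well. Pull back the torsor of Lemma~\ref{torsor} along $U_2\to X$. It is trivial on the charts defined by the minors of $d_3$. Its transition functions extend to the corresponding affine charts of $U_3$, because the complement of $U_2$ has grade at least $2$. We get an $N$-torsor on $U_3$. It is trivial, because $H^1(U_3,\cO)=0$ and $N$ has a central series with quotients $\mathbf G_a$. So $U_2\to X$ lifts to $Z^\circ$. The resulting homomorphism $R\to H^0(U_2,\cO)=S$ takes $\bF$ to $\bG$.
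\end{proof}

\section{Moves}\label{s:moves}

We now set up the criterion for nonexistence. Fix a lattice $\Lambda$ and let $T$ be the torus with characters $\Lambda$.

A \emph{state} over a ring is a tuple of elements satisfying a fixed finite list of conditions. Each condition is a polynomial equation, an ideal membership, or a lower bound on the grade of an ideal. The coordinates of the tuple have weights in $\Lambda$, and the polynomials in the conditions are homogeneous. One coordinate is \emph{marked}, and we call its weight $\omega$. A tuple over a $\Lambda$-graded ring is \emph{homogeneous} if each coordinate has degree equal to its weight.

We will make auxiliary choices by solving successive systems of linear equations. Such a choice is \emph{unique up to parameters} if the solutions of each associated homogeneous system are spanned by a fixed list of polynomial expressions in the earlier data. We also allow steps that have a unique solution. A \emph{generic} choice is made by adding, at each step, a combination of the listed solutions with new variables as coefficients. These variables are the \emph{parameters}. If a ring homomorphism takes a state to a state, then it takes a generic choice to a generic choice, and this specializes to every choice over the target.

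A \emph{move} consists of the following data. There is a second kind of weighted tuple, called a \emph{frame}, and a relation ``$\cF$ is a frame of $\cS$'' that is preserved by ring homomorphisms. A product $\Gamma$ of special linear groups acts linearly and faithfully on frames and is normalized by $T$. Its Weyl group acts on $\Lambda$, compatibly with the way it permutes the coordinates of a frame. We require:
\begin{enumerate}[(M1)]
\item Every state has a frame, which is unique up to parameters. A state with a given frame is also unique up to parameters.
\item Let $\cF$ be a generic frame of a state over $R$, defined over $R[t]$, and let $\gamma\in\Gamma(\bk[\Gamma])$ be the tautological element. Then $\gamma\cF$ is a frame of some tuple over $R[t]\otimes\bk[\Gamma]$, and every such tuple is a state.
\item In the graded case, these choices can be made homogeneously.
\end{enumerate}
A generic state with frame $\gamma\cF$ is called a \emph{result} of the move. It is defined over $R\otimes B$, where $B$ is a polynomial ring over $\bk[\Gamma]$ that depends only on the move. Condition (M3) is automatic for solutions of linear equations, since one can take homogeneous components.

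Fix finitely many moves. For a state $\cS$ over $R$ and a word $\mathbf i$ in the moves, define an ideal $\fa_{\mathbf i}(\cS)\subseteq R$ recursively. For the empty word it is generated by the marked coordinate. If $\cS'$ is a result of applying the move $\mu$ to $\cS$, then $\fa_{\mu\mathbf i}(\cS)$ is generated by the coefficients of the elements of $\fa_{\mathbf i}(\cS')$ in a $\bk$-basis of $B$. Any two results specialize to each other over $R$. So, by induction on the length of $\mathbf i$, these ideals do not depend on the choices and commute with base change between states. Let $\fa_m(\cS)$ be their sum over all words of length at most $m$.

\begin{theorem}\label{crit}
Make the following assumptions.
\begin{enumerate}[\rm(a)]
\item The Weyl groups of the moves contain reflections $\lambda\mapsto\lambda-\langle\lambda,\alpha_i^\vee\rangle\alpha_i$, where the $\alpha_i$ are linearly independent and their Cartan matrix is indecomposable and not of finite type. The numbers $\langle\omega,\alpha_i^\vee\rangle$ are nonnegative and not all zero.
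\item There is a linear function $\ell\colon\Lambda\to\mathbf Q$ that vanishes on the roots of each $\Gamma$, is nonpositive on the degrees of the parameters, and has $\ell(\omega)>0$.
\item There is a homogeneous state over a polynomial ring over $\bk$ in which the marked coordinate is a variable $u$. If $\bk=\bZ$, it remains a state modulo $2$.
\end{enumerate}
Then for every $m$ there are a homogeneous state $\cS$ over a smooth graded $\bk$-domain $S$, and a surjection $\varepsilon\colon S\to\bk[u]$, such that
\[
\varepsilon(\fa_m(\cS))=0\qquad\text{and}\qquad u\in\varepsilon(\fa_{m'}(\cS))\ \text{ for some }m'.
\]
If $\bk=\bZ$, then $\cS$ remains a state modulo $2$. In particular, no state over a Noetherian ring specializes to all states over smooth $\bk$-domains.
\end{theorem}

\begin{proof}
The last sentence follows from the rest, because the chain $\fa_m$ stabilizes over a Noetherian ring. Let $\Omega$ be the orbit of $\omega$ under the reflections in (a).

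\emph{The orbit is infinite.} Start at $\omega$, and apply the $i$th reflection whenever the pairing with $\alpha_i^\vee$ is positive. If $\Omega$ were finite, this would stop at an antidominant weight $\omega-\sum n_i\alpha_i$ with $n_i\ge0$. The Cartan matrix would then take the nonnegative vector $(n_i)$ to a nonzero nonnegative vector. This happens only in finite type \cite[Theorem 4.3]{Ka90}.

\emph{Examples.} For each $\lambda\in\Omega$ we construct a homogeneous state $\cS_\lambda$ over a smooth graded domain $S_\lambda$, and a graded surjection $\varepsilon_\lambda\colon S_\lambda\to\bk[u]$ with $\deg u=\lambda$, such that $u\in\varepsilon_\lambda(\fa_{\mathbf i}(\cS_\lambda))$ for some $\mathbf i$. For $\lambda=\omega$ use (c).

Suppose we have the example for $\lambda$. Let $w$ be a reflection belonging to the move $\mu$, and let $\dot w\in\Gamma(\bk)$ represent it. Choose a homogeneous generic frame $\cF$ of $\cS_\lambda$ over $S_\lambda[t]$, and then regrade this ring by applying $w$ to all degrees. Grade $\bk[\Gamma]$ so that the matrix entry taking a coordinate of weight $\chi$ to one of weight $\chi'$ has degree $\chi'-w\chi$. Then $\gamma\cF$ is homogeneous, and evaluation at $\dot w$ is a graded map. Let $\cS_{w\lambda}$ be a homogeneous result over $S_{w\lambda}=S_\lambda\otimes B$. Let $e\colon S_{w\lambda}\to S_\lambda$ send $\gamma$ to $\dot w$ and the parameters to zero, and put $\varepsilon_{w\lambda}=\varepsilon_\lambda e$.

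Apply $\mu$ once more, to $\cS_{w\lambda}$. Specialize its generic frame to $\gamma\cF$ and the new group element to $\gamma^{-1}$, and then apply $e$. This gives a frame of $\cS_\lambda$. By (M1), the new result specializes to $\cS_\lambda$ under a homomorphism extending $e$. Hence $\fa_{\mathbf i}(\cS_\lambda)\subseteq e(\fa_{\mu\mathbf i}(\cS_{w\lambda}))$, as required. Results commute with base change between states, so for $\bk=\bZ$ all the examples remain states modulo $2$.

\emph{Degrees.} Let $\Pi$ be the graded ring whose piece of degree $\chi$ is $\prod_{\lambda\in\Omega}(S_\lambda)_\chi$. Koszul cohomology in each degree commutes with products, so the $\cS_\lambda$ define a homogeneous state $\cS_\Pi$ over $\Pi$. Compute $\fa_m(\cS_\Pi)$ using homogeneous results, with each $\bk[\Gamma]$ graded by conjugation. By (b), the degrees occurring in $B$ have $\ell\le0$. So $\fa_m(\cS_\Pi)$ is generated by finitely many homogeneous elements, whose degrees have $\ell>0$. Their images generate each $\fa_m(\cS_\lambda)$. If $\varepsilon_\lambda(\fa_m(\cS_\lambda))\ne0$, then one of these finitely many degrees is a positive multiple of $\lambda$. Since $\ell$ is constant and positive on $\Omega$, this holds for only finitely many $\lambda$. Any other $\lambda$ gives the required example.
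\end{proof}

We will verify the grade conditions in (M2) with Lemma~\ref{fibre}. The fibers are irreducible. So when only codimension one is needed, it suffices that the condition holds at $\gamma=1$.

\section{Length three: the remaining formats}

\begin{theorem}\label{nondynkin}
If $\rT_{p,q,r}$ is not a Dynkin diagram, then the format is bad.
\end{theorem}

\begin{proof}
Put $a=r_3$, $b=r_2-2\ge1$, $t=r_1+2$ and $F=R^{a+b+2}$. A state consists of maps $A\colon R^a\to F$ and $\Sigma\colon F\to R^{b+t}$ with $\Sigma A=0$. We write $B$ for the first $b$ rows of $\Sigma$ and $s_1,\dots,s_t$ for the others, and we require
\[
\grade I_a(A)\ge3,\qquad\grade I_b(B)\ge3,\qquad\grade I_{b+2}(\Sigma)\ge2 .
\]
The standard resolution gives a state as in (c), with the first entry of $A$ marked.

In the first move, the frame is the state itself and $\Gamma=\SL_{b+t}$ acts on the rows of $\Sigma$. Only the grade of $I_b(B)$ needs checking. At a prime of depth at most $1$, the map $\Sigma$ has rank $b+2$, so the first $b$ rows of $\gamma\Sigma$ are dependent in codimension $3$. At a prime of depth $2$, they are independent at $\gamma=1$.

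The second move comes from a symmetry. Let $V$ be the locus where $A$ and $B$ are split. On $V$, the bundle $\ker B/\im A$ has rank two and trivial determinant, so it is self-dual. The $s_j$ give sections of its dual. Since $H^1(V,\cO)=0$, there are $s_j'\in F$, unique modulo $\im A$, with
\[
Bs_j'=0,\qquad \ext^aA\wedge s_j'=\ext^bB\wedge s_j\quad\text{in }\ext^{a+1}F=\ext^{b+1}F^*.
\]
Conversely, the $s'_j$ determine the $s_j$ modulo the rows of $B$. The condition on $I_{b+2}(\Sigma)$ says that these sections generate the bundle outside a set of grade at least $2$. So the transposes of $B$ and $(A,s')$ form a state with $a$ and $b$ exchanged. We take this as the frame, and let $\SL_{a+t}$ act on the columns of $(A,s')$. Condition (M2) follows from the previous paragraph by symmetry.

Let $\Lambda$ have basis $\lambda_i$, $\mu_i$, $\nu_j$, the weights of the columns of $A$, the rows of $B$, and the $s_j$. Then $s_j'$ has weight $\nu_j'=\nu_j+\sum\mu_i-\sum\lambda_i$. The first Weyl group permutes the $\mu_i,\nu_j$ and fixes the $\lambda_i$. The second permutes the $\lambda_i,\nu_j'$ and fixes the $\mu_i$. The roots
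\[
\lambda_i-\lambda_{i+1},\quad\lambda_a-\nu_1',\quad\mu_i-\mu_{i+1},\quad\mu_b-\nu_1,\quad\nu_j-\nu_{j+1}
\]
are independent. They form the diagram $\rT_{t-1,b+1,a+1}=\rT_{p,q,r}$, with branch vertex $\nu_1-\nu_2$, and $\omega=\lambda_1$ is a fundamental weight. Put $\ell(\lambda_i)=b+1$ and $\ell(\mu_i)=\ell(\nu_j)=a+1$. Then $\ell(\nu_j')=b+1$, and $\ell$ vanishes on the degrees of all roots and parameters. So Theorem~\ref{crit} applies.

Every state is a tail, and so extends to a resolution over a polynomial extension. Conversely, given a resolution over a Noetherian ring, perturb the rows of $d_2$. By \eqref{perturb} this gives a state over a Noetherian ring. If the resolution specialized to all resolutions over finitely generated $\bk$-algebras, then this state would specialize to all states over such algebras. This contradicts Theorem~\ref{crit}.
\end{proof}

\section{Length four}

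\begin{theorem}\label{four}
For ranks $(1,2,3,b)$, the standard resolution is generic. Every other nondegenerate format of length four is bad.
\end{theorem}

For the first statement, we check that all syzygies in a resolution with ranks $(1,2,3,b)$ are standard. For the rows of $d_3$, this is the exactness of the Buchsbaum--Rim complex of $d_4^*$, which holds since $\grade I(d_4)\ge4$. For the rows of $d_2$, the map $\xi\mapsto a_3\wedge\xi$ identifies $\coker d_3$ with its dual on the split locus, and Lemma~\ref{lift} applies. Each row of $d_1$ is a multiple of $a_2$ on the split locus, hence everywhere.

By Lemma~\ref{mono}, it remains to show that the ranks $(1,2,4,1)$, $(2,2,3,1)$ and $(1,3,3,1)$ give bad formats. We treat them in turn.

\subsection{Ranks $(1,2,4,1)$}
A \emph{$(c,d,t)$-pair} consists of a sequence $h=(h_1,\dots,h_{c+d})$ of grade at least $c$ and a list of $t$ classes in $H^c(h;R)$. The diagram in the next statement is the one attached to licci ideals in \cite{GNW3}.

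\begin{proposition}\label{pairs}
Let $c\ge3$ and $d,t\ge1$, and suppose that $\rT_{c-1,d+1,t+1}$ is not a Dynkin diagram. Then no $(c,d,t)$-pair over a Noetherian ring specializes to all such pairs over finitely generated $\bk$-algebras. If $\bk=\bZ$, the same is true for pairs with $h_{c+d}=2$.
\end{proposition}

\begin{proof}
A state is a tuple $(y_1,\dots,y_c;\,g_1,\dots,g_d;\,g'_1,\dots,g'_t)$ with $\grade(y)\ge c$ and $g_ig'_j\in(y)$. Mark $y_1$. For (c), take the $y_i$ to be variables and $g=g'=0$.

Put $h=(y,g)$. Taking the coefficient of $e_1\wedge\dots\wedge e_c$ in a Koszul cocycle gives an isomorphism $H^c(h;R)\cong((y):(g))/(y)$. So a state defines a pair. A frame consists of $h$ and cocycles $z_j$ representing the classes of the $g_j'$. The $z_j$ are unique up to coboundaries, and they determine the $g_j'$ modulo $(y)$. Let $\SL_{c+d}$ act on frames. Where $h\ne0$, the first $c$ entries of $\gamma h$ vanish in codimension $c$, which proves (M2). The second move is the same with $g$ and $g'$ exchanged.

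Let $\Lambda$ have as basis the weights $\eta_i$ of the $h_i$ and $\theta_j$ of the $g_j'$. The first Weyl group permutes the $\eta_i$ and fixes each $\theta_j-\eta_1-\dots-\eta_c$, and the second is described symmetrically. The roots $\eta_i-\eta_{i+1}$, $\eta_c-\theta_1$ and $\theta_j-\theta_{j+1}$ form the diagram $\rT_{c-1,d+1,t+1}$. Let $\ell$ be $1$ on the basis. Then Theorem~\ref{crit} applies.

Given a pair over a Noetherian ring, choose generic cocycles, apply $\gamma$, and take a generic state with the resulting frame. This state specializes to any state whose pair is a specialization of the given pair. The first assertion follows.

Now let $\bk=\bZ$, and take $(S,\cS,\varepsilon)$ from Theorem~\ref{crit} with $m\ge1$. Since $\cS$ is a state modulo $2$, the ring $S/(y)$ has no $2$-torsion. It is graded by $\ell$, and $g_d$ has degree $1$, so $g_d-2$ is a nonzerodivisor on it. Thus $\cS$ remains a state over $S'=S/(g_d-2)$. Since $g_d\in\fa_1(\cS)$, the reduction of $\varepsilon$ modulo $2$ factors through $S'$. So $\fa_m\ne\fa_{m'}$ over $S'$, and we conclude as before.
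\end{proof}

Consider the ranks $(1,2,\dots,n-2,n,1)$, for $n=4$ or $5$. The entries of $d_n$ form a sequence of length $n+1$ and grade at least $n$. The rows of $d_{n-1}$ are Koszul cocycles of degree $n$. So a resolution defines an $(n,1,2n-2)$-pair. Every pair is a specialization of one obtained in this way: represent the classes by syzygies, perturb them, and extend the tail. The graph $\rT_{n-1,2,2n-1}$ is not Dynkin. Hence
\begin{equation}\label{aci}
\text{the ranks $(1,2,4,1)$ and $(1,2,3,5,1)$ give bad formats.}
\end{equation}

\subsection{Ranks $(2,2,3,1)$}
For the rest of this section, write $A=F_3=R^4$ and $F=F_2$, and let $x\in A$ be the vector given by $d_4$. Its Koszul complex is acyclic. So there is a map $\phi\colon F^*\to\ext^2A$ with
\begin{equation}\label{phi}
d_3^*(\xi)=x\wedge\phi(\xi)\in\ext^3A=A^*.
\end{equation}
It is unique up to adding $x\wedge\psi$, where $\psi\colon F^*\to A$. The multiplier $a_3$ is a polynomial in $x$ and $\phi$.

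The obstruction here is an explicit chain. A \emph{triple} consists of $x\in A$ of grade at least $4$, $v\in A$ and $\eta_0\in\ext^2A$, such that $x\wedge v\wedge\eta_0=0$. We can solve
\begin{equation}\label{chain}
x\wedge\eta_{k+1}=v\wedge\eta_k\qquad(k\ge0)
\end{equation}
recursively, since $x\wedge v\wedge\eta_k=-v\wedge v\wedge\eta_{k-1}=0$ for $k\ge1$. By induction, two solutions differ in the $k$th term by an element $x\wedge\zeta_k-v\wedge\zeta_{k-1}$. So the ideal $\mathfrak b_k$ generated by the entries of $x,v,\eta_0,\dots,\eta_k$ depends only on the triple, and commutes with base change between triples.

For $K\ge2$, let $S=\bk[y_1,y_2,v_1,v_2]$, $x=(y_1,y_2,v_1^K,v_2^K)$ and $v=(v_1,v_2,0,0)$. Let $h_j$ be the complete symmetric polynomial of degree $j$ in $y_1v_2$ and $y_2v_1$, with $h_{-1}=0$. Put $\eta_K=e_1\wedge e_2$, and for $0\le k<K$ put
\[
\eta_k=y_1^{K-1-k}v_1^k\,e_2\wedge e_3-y_2^{K-1-k}v_2^k\,e_1\wedge e_4+(v_1v_2)^{k+1}h_{K-2-k}\,e_3\wedge e_4 .
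\]
The identity $h_j=(y_2v_1)^j+y_1v_2h_{j-1}$ and its mirror image give \eqref{chain} for $k<K$. Thus $(x,v,\eta_0)$ is a triple with $\mathfrak b_{K-1}\ne S=\mathfrak b_K$. No triple over a Noetherian ring specializes to all of these examples.

A resolution with ranks $(2,2,3,1)$ gives a triple as follows. By Lemma~\ref{lift}, the four rows of $d_2$ are $a_3\wedge b_j$, with $b_j\in F=R^5$ unique modulo $\im d_3$. Let $(u_j)$ be the first row of $d_1$. Then $\sum u_jb_j=d_3(v)$ for some $v\in A$, unique modulo $x$. The element $\xi=b_1\wedge\dots\wedge b_4\in F^*$ vanishes on $d_3(v)$, so $(x,v,\phi(\xi))$ is a triple. All of these choices are unique up to parameters. It therefore suffices to obtain each example from a resolution over a polynomial ring over $S$.

Let $b_1,\dots,b_4$ be the first four basis vectors of $F$. Set $\phi(\xi)=\eta_0$, and let $\phi$ take generic values on the first four dual basis vectors. The entries of $x\wedge\eta_0$ include $y_1^K$ and $y_2^K$, so they have grade at least $2$. Lemma~\ref{fibre} gives $\grade I(d_3)\ge3$. The $b_j$ generate $\coker d_3$ wherever $x\wedge\eta_0\ne0$, so the rows $a_3\wedge b_j$ give $\grade I(d_2)\ge2$. The vector $d_3(v)$ is nonzero and has last coordinate zero. Take its first four coordinates as the first row of $d_1$, and add syzygies so that $d_1$ has rank $2$. This resolution gives the triple $(x,v,\eta_0)$. Hence the format is bad.

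\subsection{Ranks $(1,3,3,1)$}
Now $F=R^6$. Put $W=F_1^*$, with basis $w_1,\dots,w_4$. Let $\sigma=d_2^*\colon W\to F^*$ and $\sigma_j=\sigma(w_j)$. A state is a tail $(x,d_3,d_2)$ in which the entries of $\sigma_1$ have grade at least $3$. Mark $x_1$. The standard resolution satisfies (c). As in the proof of Theorem~\ref{nondynkin}, it suffices to show that Theorem~\ref{crit} applies.

Let $C=\coker d_3$. On the split locus of $(x,d_3)$ we have $\ext^2C^*=C$. By Lemma~\ref{lift} there are $p_{ij}\in F$, unique modulo $\im d_3$, with
\begin{equation}\label{p}
\sigma_i\wedge\sigma_j=a_3\wedge p_{ij}\quad\text{in }\ext^2F^*=\ext^4F .
\end{equation}
They satisfy $\sigma_i(p_{ij})=0$, and they define a map $p\colon\ext^2W\to F$. Also, $\phi(\sigma_1)=x\wedge v$ for some $v\in A$, unique modulo $x$.

\begin{lemma}\label{alpha}
There is a move whose frames are the tuples $(x,v,\phi,\sigma_1,p_{12},p_{13},p_{14})$ above, with $\Gamma=\SL_2$ acting on $(x,v)$.
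\end{lemma}

\begin{proof}
We have seen that a frame exists and is unique up to parameters. Conversely, a frame determines $x$, $d_3$ and $\sigma_1$. Assume that these satisfy their grade conditions. Outside a set of grade at least $3$, the complex
\[
0\to\cO\xrightarrow{\sigma_1}C^*\xrightarrow{\sigma_1\wedge}C\xrightarrow{\sigma_1}\cO
\]
is exact. So there are syzygies $\sigma_2,\sigma_3,\sigma_4$ satisfying \eqref{p} for $i=1$, and they are unique modulo $\sigma_1$.

Now apply $\gamma$ to a generic frame, and denote the new data by primes. The element $x\wedge v$ is unchanged, so $\sigma_1$ is a syzygy of $d_3'$. We check the three grade conditions on the fiber over a prime $\fp$.

Suppose that $\depth R_\fp\le2$. Then $x\ne0$ and $\sigma_1\ne0$ at $\fp$, and $d_3$ has rank $3$. Changing $\phi$ by $x\wedge\psi$ changes $v$ by $\psi(\sigma_1)$, so $v$ ranges over all of $A$. Hence $x'$ vanishes in codimension $4$. In depth $3$ we use $\gamma=1$. So $\grade(x')\ge4$.

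Still in depth at most $2$, fix $v$ and $\gamma$ with $x'\ne0$. If $x'$ is proportional to $x$, then $d_3'$ has rank $3$. Otherwise consider $d_3'^*\colon F^*/\sigma_1\to\ext^2(A/x')$, a $3\times5$ matrix. Modulo the plane $x\wedge(A/x')$ it is a fixed surjection, and its component in this plane varies freely with $\psi$. So its rank drops in codimension $3$. Thus $\grade I(d_3')\ge3$, and the $\sigma_j'$ exist.

Finally, suppose that $\depth R_\fp\le1$ and that $d_3'$ has rank $3$. The map $d_2'$ has rank $3$ exactly when $p_{12},p_{13},p_{14}$ span the plane $\ker\sigma_1/\im d_3'$. They span $\ker\sigma_1/\im d_3$, and each varies freely modulo $\im d_3$. So they fail to span that plane in codimension at least $2$. Thus $\grade I(d_2')\ge2$.
\end{proof}

The second move uses spinors. Let $Q$ be a free module of rank $4$ with a volume form. Give $\cV=\ext^2Q\oplus\ext^2W$ the difference of the two Pfaffian forms. Let $\mathrm{OG}$ be the family of maximal isotropic subspaces that contains the graphs of $\ext^2B$, for $B\colon Q\to W$ of determinant $1$. These graphs form a dense orbit of $\SL(Q)\times\SL(W)$. One half-spin module of $\cV$ is $\Hom(W,Q)\oplus\Hom(Q,W)$, and in it the graph of $\ext^2B$ has pure spinor $(B^{-1},B)$.

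Let $\Psi=(\Phi,P)\colon F^*\to\cV$ be an isomorphism onto a member of $\mathrm{OG}$. We identify $\ext^2W$ with its dual and write $P=p^*$. Let $(B',B)$ generate the spinor line. The formula
\[
\Psi D(w\otimes e)=(B'w\wedge e,\ w\wedge Be)
\]
defines a map $D\colon W\otimes Q\to F^*$, because the right side lies in $\im\Psi$ for graphs, and hence always. We call $D$ a \emph{spinor map}. It is determined by $\Psi$ up to a unit.

For $e\in Q$, put $d_e=e\wedge\Phi\colon F^*\to\ext^3Q$. Let $a(e)\in\ext^3F$ be its multiplier, the same polynomial in $(e,\Phi)$ as $a_3$ is in $(x,\phi)$. Then
\begin{equation}\label{spin}
d_eD(w\otimes e)=0,\qquad D(w\otimes e)\wedge D(w'\otimes e)=\kappa\,a(e)\wedge p(w\wedge w'),
\end{equation}
where $\kappa$ is a unit independent of $e,w,w'$. Indeed, the square of the spinor line is the determinant of the isotropic subspace. Under this identification both sides are equivariant sections of one bundle on $\mathrm{OG}$, so it suffices to compare them at $B=1$. There $F^*=\ext^2Q$ and $D(w\otimes e)=w\wedge e$, and the identities are immediate.

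The map $d_e$ has rank $3$ if and only if $\im\Psi$ meets the isotropic subspace $Q\wedge e$ trivially. In that case $P$ is injective on $\ker d_e$, so \eqref{spin} shows that $D(-\otimes e)$ maps onto $\ker d_e$.

Let $\tilde A=A\oplus Re_5$. Consider tuples $(\tilde x,\Phi,p,D)$, where $\tilde x\in\tilde A$, $\Phi\colon F^*\to\ext^2\tilde A$, $p\colon\ext^2W\to F$, and $D\colon W\otimes\tilde A\to F^*$ kills $W\otimes\tilde x$. Put $Q=\tilde A/\tilde x$ and $\Psi=(\Phi,P)$. Such a tuple is a \emph{spinor frame} if two conditions hold. First, $\Psi$ is isotropic; that is, as quadratic forms on $F^*$,
\begin{equation}\label{iso}
\tilde x\wedge\Phi^{(2)}=\Pf P,
\end{equation}
where $\Phi^{(2)}$ is the divided square. Second, on the open set where $\tilde x\ne0$ and $\Psi$ is split, $\im\Psi$ lies in $\mathrm{OG}$ and $D$ is a spinor map with $\kappa=1$. It is a frame of $(x,d_3,d_2)$ if $\tilde x$ and $\Phi$ reduce modulo $e_5$ to $x$ and $\phi$, if \eqref{phi} and \eqref{p} hold, and if $\sigma=D(-\otimes e_5)$. We choose orientations so that $a(e_5)=a_3$.

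\begin{lemma}\label{beta}
The spinor frames define a move with $\Gamma=\SL(\tilde A)\times\SL(W)$.
\end{lemma}

\begin{proof}
A frame determines its state. To construct the frames of a state, first choose $\phi$ and $p$. Write $\tilde x=x+\delta e_5$ and $\Phi=\phi+\eta\wedge e_5$, with $\eta\in A\otimes F$. Then \eqref{iso} is the linear equation
\begin{equation}\label{delta}
\delta\,\phi^{(2)}+x\wedge\phi\wedge\eta=\Pf P\quad\text{in }S^2F.
\end{equation}
Let $U$ be the locus $x\ne0$, and let $E=A/x$. On the split locus of the state, $P|_{C^*}$ factors through $\ext^2C^{**}$ by \eqref{p}. Since $C$ has rank $3$, the form $\Pf P$ vanishes on $C^*$. Where $d_3$ is split, the complex
\[
0\to\ext^2E\to E\otimes F\to S^2F\to S^2C\to0
\]
is exact. Since $\grade I(d_3)\ge3$, it follows that \eqref{delta} has a solution with $\delta=0$ on each affine open subset of $U$, and that the class of $\eta$ in $E\otimes F$ is then unique modulo $\ext^2E=E^*$.

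Contracting $x\wedge\phi^{(2)}=0$ shows that the homogeneous equation has the solutions
\[
(\delta,\eta)=(\lambda(x),\ -\iota_\lambda\phi+x\otimes\theta),\qquad\lambda\in A^*,\ \theta\in F.
\]
By the preceding paragraph, these identify its sheaf of solutions on $U$ with the free module $A^*\oplus F$. Since $H^1(U,\cO)=0$, equation \eqref{delta} has a global solution, unique up to these parameters.

On the split locus of the state, $d_{e_5}$ has rank $3$, with kernel $C^*$. By \eqref{p}, $P$ maps $C^*$ isomorphically onto $w_0\wedge W$, where $w_0$ generates $\ker\sigma$. So $\Psi$ is split. The subspace $P(\ker d_{e_5})$ determines the family of $\im\Psi$, and it has the same form for graphs. Hence $\im\Psi$ lies in $\mathrm{OG}$.

Let $D_0$ be a local spinor map. The surjections $\sigma$ and $D_0(-\otimes e_5)$ from $W$ to $C^*$ have proportional second exterior powers, by \eqref{p} and \eqref{spin}. As $C^*$ has rank $3$, they are proportional. So on the split locus there is a unique spinor map $D$ with $D(-\otimes e_5)=\sigma$, and it has $\kappa=1$. The complement has grade at least $2$. Hence $D$ extends over $R$, and it remains a spinor map with $\kappa=1$ wherever $\tilde x\ne0$ and $\Psi$ is split. This proves (M1).

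The group $\Gamma$ preserves spinor frames. The identities \eqref{spin} hold outside a set of grade at least $2$, hence everywhere. So $\gamma$ applied to a generic frame gives a frame of a complex $(x',d_3',d_2')$, obtained by using $e'=\gamma^{-1}e_5$ in place of $e_5$. We check the grade conditions. Where $\tilde x\ne0$, the vector $x'$ vanishes in codimension $4$, so $\grade(x')\ge4$. In depth $2$, the conditions on $d_3'$ and $\sigma_1'$ hold at $\gamma=1$.

At a prime of depth at most $1$, the state is split. Fix $\phi$, $\delta$, and $e'\ne0$ in $Q$. As $p$ and $\eta$ vary, $\Psi$ runs through all isotropic maps with the given $d_{e_5}$ and the given $P|_{C^*}$. These form an orbit of the unipotent radical of the stabilizer of $Q\wedge e_5$ in the orthogonal group of $\cV$. So $\im\Psi$ runs, with fibers of constant dimension, through the members of $\mathrm{OG}$ that meet $Q\wedge e_5$ trivially and have the given line $\langle w_0\rangle$. The $\SL(W)$-translates of this set are the fibers of an equivariant map from an open subset of $\mathrm{OG}$ to $\mathbf P(W)$. The condition that $\im\Psi$ meets $Q\wedge e'$ is invariant under $\SL(W)$ and has codimension $3$ in $\mathrm{OG}$. Hence $d_3'$ drops rank in codimension $3$. Elsewhere $d_2'$ has rank $3$, and because of the factor $\SL(W)$, the row $\sigma_1'$ vanishes in codimension $3$. This proves (M2).

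With the weights given below, $T$ acts on $\cV$ through similitudes that come from $\GL(Q)\times\GL(W)$ and scalars, and it preserves spinor frames. Since $D$ is unique, it is homogeneous when the other data are. This proves (M3).
\end{proof}

It remains to compute the diagram. Let $\Lambda$ have basis $\chi_1,\dots,\chi_4,\nu_1,\dots,\nu_4,\rho$. Put
\[
|\chi|=\chi_1+\dots+\chi_4,\qquad\chi_5=\nu_1+\dots+\nu_4-8\rho-5|\chi|.
\]
The following weights make all of the equations above homogeneous:
\[
\begin{array}{c|c@{\qquad\qquad}c|c}
\tilde x_k&\chi_k&\sigma_j&\nu_j\\
\Phi^{kl}&\rho+\chi_k+\chi_l&v_k&\nu_1+\rho+\chi_k\\
d_3(e_k)&\rho+|\chi|-\chi_k&p_{ij}&\nu_i+\nu_j-3\rho-2|\chi|\\
a_3&3\rho+2|\chi|&D(w_j\otimes e_k)&\nu_j+\chi_5-\chi_k
\end{array}
\]
The root of the first move is $\alpha=-\nu_1-\rho$. Its reflection exchanges the weights of $x$ and $v$, and fixes those of $\phi$, $\sigma_1$ and $p_{1j}$. So it is given by
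\[
\chi_k\mapsto\chi_k-\alpha\ \ (k\le4),\qquad\rho\mapsto\rho+2\alpha,\qquad\nu_1\mapsto\nu_1,\qquad\nu_j\mapsto\nu_j-2\alpha\ \ (j\ge2),
\]
and it sends $\chi_5$ to $\chi_5-2\alpha$. In the second move, the Weyl group of $\SL(\tilde A)$ permutes $\chi_1,\dots,\chi_5$ and fixes $\rho$ and each $\nu_j+\chi_5$. The Weyl group of $\SL(W)$ permutes the $\nu_j$. With $\beta=\chi_4-\chi_5$, we find
\[
\langle\beta,\alpha^\vee\rangle=\langle\alpha,\beta^\vee\rangle=\langle\alpha,(\nu_1-\nu_2)^\vee\rangle=-1,\qquad\langle\nu_1-\nu_2,\alpha^\vee\rangle=-2 .
\]
The eight independent roots $\chi_1-\chi_2$, $\chi_2-\chi_3$, $\chi_3-\chi_4$, $\beta$, $\alpha$, $\nu_1-\nu_2$, $\nu_2-\nu_3$, $\nu_3-\nu_4$ form, in this order, the diagram
\[
\circ-\circ-\circ-\underset{\beta}{\circ}-\underset{\alpha}{\circ}\Leftarrow\circ-\circ-\circ
\]
which is not of finite type. The weight $\omega=\chi_1$ pairs to $1$ with the first coroot and with $\alpha^\vee$, and to $0$ with the others.

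Put $\ell(\chi_k)=1$, $\ell(\nu_j)=7/4$ and $\ell(\rho)=-7/4$. Then $\ell(\chi_5)=1$, so $\ell$ vanishes on the roots. It equals $-3/4$ on the degrees of $\psi$ and $\theta$, it equals $-1/2$ on the degrees of the parameters for the $p_{ij}$, and it vanishes on the degrees of the remaining parameters. So Theorem~\ref{crit} applies and the format is bad. This completes the proof of Theorem~\ref{four}.

\section{Length five and more}

To complete Theorem~\ref{main}, suppose that $n\ge5$ and that $2\ne0$ in $\bk$. By Lemma~\ref{mono}, Theorem~\ref{four} and \eqref{aci}, it remains to treat the ranks $(1,2,3,4,b)$ with $b=1,2$.

Write $d_5$ as $X\colon K\to A$, and put $F=F_3$ and $E=\coker X$. Let $U$ be the locus where $X$ is split, and put $\mathcal H=H^4(U,\cO)$. Recall that $H^i(U,\cO)=0$ for $i=1,2,3$.

\begin{lemma}\label{five}
The syzygies of the tail $(d_5,d_4)$, modulo the standard ones, are naturally identified with the elements of $\mathcal H\otimes K\otimes K$ that are killed by $X\otimes1$, by $1\otimes X$, and by symmetrization.
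\end{lemma}

\begin{proof}
On $U$, the Buchsbaum--Rim complex
\[
0\to D^2E\to F\otimes E\to\ext^2F\to F^*\to E^*
\]
is exact, where $D^2$ is the divided power. Since $H^1(U,E)=H^2(U,E)=0$, the quotient in question is $H^2(U,D^2E)$. On $U$, the bundles $E\otimes E$ and $\ext^2E$ have free resolutions of length two, with last terms $K\otimes K$ and $D^2K$. The comparison map between these terms is symmetrization, up to sign. So $H^1(U,\ext^2E)=0$. Moreover, $H^2(U,E\otimes E)$ and $H^2(U,\ext^2E)$ are the kernels of the last differentials tensored with $\mathcal H$. Now use the sequence $0\to D^2E\to E\otimes E\to\ext^2E\to0$.
\end{proof}

If $(h)\supseteq I(X)$, then the submodule of $\mathcal H$ killed by $h$ is naturally $H^5(h;R)$. There are three cases.

Suppose that $b=1$ and $\bk$ is a field. Symmetrization is multiplication by $2$, so every row of $d_3$ is standard. The rows of $d_2$ and $d_1$ are standard for the same reasons as in length four. Hence the standard resolution is generic.

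Suppose that $b=2$ and $\bk$ is a field. The module in Lemma~\ref{five} is $H^5(h;R)$, where $h$ lists the twelve entries of $X$. So the five rows of $d_3$ define a $(5,7,5)$-pair. Conversely, given such a pair, arrange $h$ in a matrix and add generic combinations of the $h_i$ to its entries. The resulting matrix $X$ has $\grade I(X)\ge5$ by Lemma~\ref{fibre}, and the linear change of $h$ carries the given classes to classes for its entries. Extend the tail to $d_4$, lift the classes to syzygies by Lemma~\ref{five}, perturb them, and extend to a resolution. Its pair specializes to the given one. By Proposition~\ref{pairs}, the format is bad.

Suppose that $b=1$ and $\bk=\bZ$. The module in Lemma~\ref{five} is $H^5(h;R)$, where $h$ consists of the five entries of $X$ followed by $2$. So a resolution defines a $(5,1,5)$-pair with $h_6=2$. Every such pair is a specialization of one obtained in this way, by the preceding construction with $X_i=h_i+2\zeta_i$ for new variables $\zeta_i$. The graph $\rT_{4,2,6}$ is not Dynkin, so the format is bad by the last assertion of Proposition~\ref{pairs}.

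Together with Theorems~\ref{dynkin}, \ref{nondynkin} and \ref{four}, and the known case $n\le2$, this proves Theorem~\ref{main}.

\section{Questions}

Theorem~\ref{main} does not cover degenerate formats, or lengths at least five over a field of characteristic two. In the latter case, the main step would be to decide the ranks $(1,2,3,4,2)$, where Lemma~\ref{five} produces symmetric tensors.

In length three, the Kac--Moody algebra of $\rT_{p,q,r}$ acts on Weyman's ring, and Schubert varieties provide the models of licci ideals. Our proof for the format $(1,4,6,4,1)$ uses only a Weyl group, which suggests two questions.
\begin{enumerate}
\item Does the Kac--Moody algebra of the rank eight diagram above act on some generic ring for this format?
\item Do the resolutions $\cS_\lambda$ constructed in Theorem~\ref{crit} have a description in terms of Schubert varieties? Which resolutions of this format are their specializations?
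\end{enumerate}

\end{document}
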